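\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title[Divergence and convergence of Bochner-Riesz means]{On everywhere divergence and almost everywhere convergence of Bochner-Riesz means on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected, simply connected, compact semisimple Lie group of dimension $n$. Chen and Fan constructed an integrable function whose Bochner-Riesz means of order $(n-1)/2$ diverge almost everywhere. We show that divergence can occur at every point, in every Orlicz class not contained in $L\log\log L$. It occurs already along an explicit sequence of radii for which we prove almost everywhere convergence in $L\log\log L$, so the threshold is exact for that sequence. For unrestricted radii we prove almost everywhere convergence in $L(\log L)^\kappa$ for every $\kappa>\frac12+\frac1{2n}$. Whether $L\log\log L$ suffices for unrestricted radii is left open.
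\end{abstract}
\maketitle

\section{Introduction}
For a nondecreasing function $\psi:[0,\infty)\to[1,\infty)$, let $L\psi(L)$ be the class of complex-valued $f$ for which $|f|\psi(|f|)$ is integrable. On the circle, Kolmogorov \cite{Ko} found an integrable function whose Fourier series diverges everywhere. Such functions exist in $L\psi(L)$ when $\psi(t)=o(\log\log t)$, by K\"orner \cite{Kor}, and even when $\psi(t)=o(\sqrt{\log t})$, by work of Konyagin \cite{Kon} and Gabdullin \cite{Ga}. In the other direction, Antonov \cite{An} proved almost everywhere convergence in $L\log L\log\log\log L$, and the preprint \cite{OA} announces it in $L\log L$.

On $\mathbb T^n$, $n\ge2$, the role of the partial sums is played by the Bochner-Riesz means of order $(n-1)/2$. Stein proved that they converge almost everywhere in $L(\log L)^2$ \cite{St58} and may diverge almost everywhere in $L^1$ \cite{St61}. Sato \cite{Sa} obtained convergence in a space containing $L\log L\log\log\log L$.

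Now let $G$ be a connected, simply connected, compact semisimple Lie group of dimension $n$, so that $n\ge3$. The critical Bochner-Riesz means on $G$ are
$$S_Rf=\sum_{\lambda\in\Lambda}\Big(1-\frac{|\lambda+\rho|^2}{R^2}\Big)_+^{\frac{n-1}2}d_\lambda\chi_\lambda*f,\qquad R\ge1$$
(see Section \ref{s:pre} for the notation). Clerc \cite{Cl} proved that the means of any larger order converge almost everywhere for $f\in L^1(G)$. At the critical order, Zalo\v znik \cite{Za} proved convergence in certain block spaces. Chen and Fan \cite{CF} showed that there is an $f\in L^1(G)$ with $\limsup_R|S_Rf|=\infty$ almost everywhere. See \cite{CFZ} for spheres, and \cite{Zh} for general closed manifolds, where a larger order is needed.

We ask how much integrability is compatible with divergence, and allow $R$ to run through any unbounded set $\cR\subset[1,\infty)$. Let $\cN(t)$ be the largest cardinality of an $a$-separated subset of $\cR\cap[1,ta]$, maximized over $a\ge1$. Then $\cN(t)\le t+1$ and $\cN(t)\to\infty$.

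\begin{theorem}\label{t:div}
Suppose that
$$\liminf_{t\to\infty}\frac{\psi(t^{3n})}{\log\log\cN(t)}=0.$$
Then there is an $f\in L\psi(L)$ such that
$$\limsup_{R\to\infty,\ R\in\cR}|S_Rf(x)|=\infty\quad\text{for every }x\in G.$$
For $\cR=[1,\infty)$, this applies whenever $\liminf_{t\to\infty}\psi(t)/\log\log t=0$.
\end{theorem}

The next theorem is a converse for thin sets of radii.

\begin{theorem}\label{t:thin}
Suppose that $\log\cN(t)=O((\log t)^\gamma)$ for some $\gamma<1-1/n$. If $f\in L\log\log L$, then $S_Rf\to f$ almost everywhere as $R\to\infty$ in $\cR$.
\end{theorem}

As an example, take the set of integers
$$\cR_*=\Big\{2^j+\sum_{i\in I}2^{j-i^2}:\ j\ge0,\ I\subset\{1,\dots,\lfloor\sqrt j\rfloor\}\Big\}.$$
Here $\log\cN(t)\asymp\sqrt{\log t}$. For the lower bound take $a=1$. For the upper bound, only $O(\log t)$ values of $j$, and only the digits with $i^2\le\log_2t+O(1)$, are visible at a given resolution $a$. Both theorems therefore apply.

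\begin{corollary}
Along $\cR_*$, the means $S_Rf$ converge almost everywhere for all $f\in L\psi(L)$ if and only if $\liminf_{t\to\infty}\psi(t)/\log\log t>0$. If this condition fails, they are unbounded at every point for some $f\in L\psi(L)$.
\end{corollary}

For unrestricted radii we do not reach $L\log\log L$, but we do go below $L\log L$ by a power of the logarithm.

\begin{theorem}\label{t:all}
If $\kappa>\frac12+\frac1{2n}$ and $f\in L(\log L)^\kappa$, then $S_Rf\to f$ almost everywhere as $R\to\infty$.
\end{theorem}

We know of no earlier convergence theorem at the critical order, on $G$ or on $\mathbb T^n$, for an Orlicz class larger than $L\log L$.

Like \cite{CF}, the proof of Theorem \ref{t:div} follows Stein \cite{St61} and Kahane \cite{Ka} in aligning the phases produced by random point masses. A second moment estimate takes the place of Kronecker's theorem, which makes the construction quantitative and lets us prescribe the radii.

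For convergence we sort Calder\'on-Zygmund cubes by relative size, as Christ \cite{Ch88} did for a single radius. It then remains to show that a measure spread over many small cubes cannot have its phases aligned at most points. We take a high moment and prove that the Taylor coefficients of a sum of random distance functions are anti-concentrated. For Theorem \ref{t:thin}, a union bound over the radii then suffices. For Theorem \ref{t:all}, we count the polynomials that correlate with an arbitrary measurable choice of radius. This count was suggested by the iterative proof of Vinogradov's mean value theorem and by the restricted projection theorem of \cite{GGW}, although it uses neither result.

Section \ref{sec:div} contains the proof of Theorem \ref{t:div}. In Section \ref{s:conv} we deduce Theorems \ref{t:thin} and \ref{t:all} from an estimate at one scale, Lemma \ref{l:key}. That lemma is proved in Section \ref{s:key}, using two further lemmas established in Sections \ref{s:anti} and \ref{s:count}. Section \ref{s:rem} describes what remains open.

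We write $X\lesssim Y$ for $X\le CY$. The positive constants $C,c$ may change at each occurrence. They depend only on $G$ and, in the convergence proofs, on $\cR,\gamma,\kappa$.

\section{Notation and Preliminaries}\label{s:pre}
Identify the Lie algebra, equipped with minus the Killing form, with Euclidean $\R^n$. Let $d$ be the resulting bi-invariant distance, and write $|x|=d(x,e)$ for $x\in G$. Haar measure is normalized, and $\mathcal M$ is the Hardy-Littlewood maximal operator. The set of dominant weights is $\Lambda$, half the sum of the positive roots is $\rho$, and $d_\lambda,\chi_\lambda$ are the dimension and character of the representation $\lambda$.

Put $\varphi(t)=(1-t^2)_+^{(n-1)/2}$. Then $S_Rf=K_R*f$, where
$$K_R=\sum_\lambda\varphi(|\lambda+\rho|/R)\,d_\lambda\chi_\lambda.$$
This kernel is real, because dual representations have the same value of $|\lambda+\rho|$. For smooth $f$, the means $S_Rf$ are uniformly bounded and tend uniformly to $f$. Regard $\varphi$ as a radial function on $\R^n$. Its Fourier transform satisfies
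\begin{equation}\label{e:bessel}
\begin{gathered}
|\widehat\varphi(t)|+|\widehat\varphi\,'(t)|\lesssim(1+t)^{-n},\\
\widehat\varphi(t)=c_nt^{-n}\cos(t-\tfrac{n\pi}2)+O(t^{-n-1}),\qquad c_n>0.
\end{gathered}
\end{equation}

\begin{lemma}[{\cite[Theorems 1 and 2]{Cl}; see also \cite[Section 2]{CF}}]\label{l:clerc}
For every sufficiently small $r_0>0$ there are a smooth positive central function $J$ on $B(e,8r_0)$ and a function $W\in L^1(G)$, $W\ge1$, with the following properties for $R\ge1$.

(i) The kernel $\widetilde K_R(x)=\mathbf 1_{\{|x|\le r_0\}}J(x)R^n\widehat\varphi(R|x|)$ satisfies $|K_R-\widetilde K_R|\le W$.

(ii) If $\phi$ is a radial Schwartz function and $\widehat\phi$ is supported in $B(0,4r_0R)$, then
$$\sum_\lambda\phi(|\lambda+\rho|/R)\,d_\lambda\chi_\lambda(x)=J(x)R^n\widehat\phi(R|x|).$$
\end{lemma}

Part (ii) is Clerc's Poisson formula, extended to Schwartz functions by approximation. Only the zero lattice term survives in it.

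Fix a small $r_0$. Take a smooth $\beta_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\beta(t)=\beta_0(t)-\beta_0(2t)$. For integers $l\ge1$ with $2^l\le r_0R$, let $T_{R,l}$ be convolution with
$$K_{R,l}(x)=J(x)R^n\widehat\varphi(R|x|)\beta(2^{-l}R|x|).$$
Set $T_{R,l}=0$ for other $l$. By Lemma \ref{l:clerc}(i),
\begin{equation}\label{e:dec}
\Big|S_Rf-\sum_lT_{R,l}f\Big|\lesssim\mathcal Mf+W*|f|.
\end{equation}

\begin{lemma}\label{l:L2}
We have $\|\sup_R|T_{R,l}f|\|_2\lesssim2^{-l}\|f\|_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:clerc}(ii), $T_{R,l}$ has multiplier $\varphi_l(|\lambda+\rho|/R)$, where $\widehat\varphi_l=\widehat\varphi\,\beta(2^{-l}|\cdot|)$. The function $\varphi$ is compactly supported, smooth off the unit sphere, and of H\"older-Zygmund order $(n-1)/2$. Hence its Littlewood-Paley pieces satisfy
$$|\varphi_l^{(i)}(t)|\lesssim2^{l(i-(n-1)/2)}(1+2^l|t-1|)^{-2},\qquad i=0,1.$$
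The contribution of $\varphi_l(0)e^{-t^2}$ is controlled by the maximal theorem for the heat semigroup \cite{St70}. The remainder $m(t)=\varphi_l(t)-\varphi_l(0)e^{-t^2}$ satisfies
$$\int_0^\infty|m|^2\frac{dt}t\lesssim2^{-ln},\qquad\int_0^\infty|tm'|^2\frac{dt}t\lesssim2^{-l(n-2)}.$$
Now use $\sup_R|F(R)|^2\le2\int|F||RF'|\,dR/R$, the Cauchy-Schwarz inequality and Plancherel's theorem. The resulting bound is $2^{-l(n-1)/2}\le2^{-l}$.
\end{proof}

We also need three facts about polynomials and analytic functions. Write $\|\cdot\|_Q$ for the supremum norm on $Q$, $\avg_Q$ for the mean, and $\osc_Q$ for the oscillation.

\begin{lemma}\label{l:poly}
Let $P$ be a real polynomial of degree at most $q\ge1$, and $Q\subset\R^k$ a cube. Let $Q'\subset Q$ be a parallel cube whose side is $t$ times that of $Q$. With constants depending only on $k$:

(a) $\osc_{Q'}P\lesssim q^2t\|P\|_Q$, and $\|P\|_Q\le(4/t)^q\|P\|_{Q'}$;

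(b) for $Q=[0,1]^k$, the nonconstant coefficients of $P$ are at most $C^q\osc_QP$ in absolute value;

(c) $|\avg_Qe^{iP}|\lesssim q\,(\osc_QP)^{-1/(q+1)}$.
\end{lemma}

\begin{proof}
Parts (a) and (b) are the inequalities of Markov and Chebyshev. For (c), take $Q=[0,1]^k$ and $\varepsilon=(\osc_QP)^{-1/(q+1)}<1$. Some $p=\partial_iP$ has $\|p\|_Q\ge\osc_QP/k$. By the Remez inequality \cite{BG}, the set $\{|p|\le\varepsilon^q\|p\|_Q\}$ has measure at most $4k\varepsilon$. On each line in direction $i$, its complement is a union of $O(q)$ intervals on which $p$ is monotone. Each of them contributes $O(\varepsilon)$, by the first derivative test.
\end{proof}

The next lemma is the standard consequence of Cartan's lemma, applied on lines and along a chain of balls (cf. \cite{Br}).

\begin{lemma}\label{l:cartan}
Let $\cA'\subset\R^n$ be a closed annulus and $\Omega$ a complex neighborhood of it. There is a constant $C$ with the following property. If $L\ge1$, and $g$ is holomorphic with $|g|\le2^L$ on $\Omega$ and $\|g\|_{\cA'}\ge2^{-L}$, then
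$$|\{y\in\cA':|g(y)|\le\delta^{CL}\}|\le\delta\qquad(0<\delta\le1/2).$$
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.1]{Lo}}]\label{l:tube}
Let $V\subset\R^m$ be the common zero set of $N$ polynomials of degree at most $D$ whose gradients are independent at each point of $V$. The $\varepsilon$-neighborhood of $V$ occupies a proportion at most $4^{m+1}(2D\varepsilon/\sigma)^N$ of any ball of radius $\sigma\ge2D\varepsilon$.
\end{lemma}

\section{Proof of Theorem \ref{t:div}}\label{sec:div}
Write $\omega=\log\log\cN(t)$. The theorem is built from the following lemma.

\begin{lemma}\label{l:block}
For every large $t$ there is a smooth real function $f$ with $\|f\|_1\lesssim1$ and $\|f\|_\infty\le t^{2n}$ such that
$$\big|\{x:\sup_{R\in\cR}|S_Rf(x)|\le c\omega\}\big|\lesssim\omega^{-1/2}.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:div}]
Put $\Psi(t)=t\psi(t)$. We claim that for any $A,B\ge1$ and $\varepsilon>0$ there are a smooth $F$ and a finite set $\cR'\subset\cR$ with
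\begin{equation}\label{e:hump}
\int_G\Psi(B|F|)\le\varepsilon,\qquad\max_{R\in\cR'}|S_RF(x)|>A\quad\text{for all }x\in G.
\end{equation}
Take $f$ from Lemma \ref{l:block}, and let $E$ be the exceptional set, which is closed. Choose a smooth $g$ with $\mathbf 1_E\le g\le1$ and support of measure $O(\omega^{-1/2})$. Set
$$F=\frac{Af}{c\omega}+2iAg.$$
The kernel $K_R$ is real, and $S_Rg\to1$ on $E$. Thus $\sup_{R\in\cR}|S_RF|>A$ at every point, and by compactness finitely many radii suffice. Also, for large $t$,
$$\int\Psi(B|F|)\le\int\Psi\Big(\frac{2AB|f|}{c\omega}\Big)+\int\Psi(4ABg)\le C_{A,B,\psi}\Big(\frac{\psi(t^{3n})}\omega+\omega^{-1/2}\Big).$$
The right side tends to zero along a sequence of values of $t$. This proves the claim.

Now choose $F_j,\cR_j$ successively by \eqref{e:hump}, with $B=2^j$ and
$$A=j+1+\sup_R\|S_R(F_1+\dots+F_{j-1})\|_\infty.$$
Take $\varepsilon\le2^{-j}$ so small that $\varepsilon\|K_R\|_\infty\le2^{-j}$ for all $R\in\cR_1\cup\dots\cup\cR_{j-1}$. Since $\psi\ge1$, we have $2^j\|F_j\|_1\le\varepsilon$. Hence $f=\sum F_j$ converges in $L^1$, and $2^jF_j\to0$ almost everywhere. As $|f|\le\max_j2^j|F_j|$, we get
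$$\int\Psi(|f|)\le\sum_j\int\Psi(2^j|F_j|)\le1.$$
Finally, $\max_{R\in\cR_j}|S_Rf(x)|\ge j$ for every $x$, while $S_Rf(x)$ is bounded for bounded $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:block}]
Choose $a\ge1$ and $\cN(t)$ radii in $\cR\cap[1,ta]$ that are $a$-separated. Put
$$M=\lfloor c_0\log\cN(t)\rfloor,\qquad r=\frac{r_0}{2a},\qquad\ell=rM^{-1/n},$$
where $c_0$ is a small constant. By keeping every $M^4$-th radius, we obtain a set $\cR'$ of at least $\cN(t)/(2M^4)$ radii such that
\begin{equation}\label{e:sep}
R\ell\ge M^3,\qquad|R-R'|\ell\ge M^3\qquad(R,R'\in\cR',\ R\ne R').
\end{equation}

Let $\{z_i\}$ be a maximal $\ell$-separated subset of $G$. Put $y_i=z_i\exp(\ell v_i)$, where the $v_i$ are independent and have a fixed smooth density supported in the unit ball. Let $\epsilon_i$ be further independent random signs. Take a smooth bump $\eta\ge0$ of integral one, supported in $B(e,\ell/(tM))$, with $\eta\lesssim(tM/\ell)^n$. Define
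$$f(y)=\ell^n\sum_i\epsilon_i\,\eta(yy_i^{-1}).$$
Then $\|f\|_1\lesssim1$ and $\|f\|_\infty\lesssim(tM)^n$, as required. Also $W*|f|\le\omega^{1/2}$ outside a set of measure $O(\omega^{-1/2})$. By Fubini's theorem it suffices to prove, for each fixed $x$, that
\begin{equation}\label{e:prob}
\max_{R\in\cR'}|\widetilde K_R*f(x)|\gtrsim\omega\quad\text{with probability }1-O(\omega^{-1/2}).
\end{equation}

Put $d_i=d(x,z_i)$ and $w_i=(\ell/d_i)^n$. Call $i$ inner if $d_i<4\ell$, middle if $4\ell\le d_i\le r$, and outer if $d_i>r$. There are $O(1)$ inner indices and $O(M)$ middle indices. Moreover,
$$\sum_{\rm middle}w_i\asymp\log M\asymp\omega,\qquad\sum_{\rm middle,\ outer}w_i^2\lesssim1.$$
For middle $i$, let $X_i(R)=\epsilon_i\cos(Rd(x,y_i)-n\pi/2)$. Across the support of one bump the phase changes by $O(1/M)$. By \eqref{e:bessel}, the middle terms of $\widetilde K_R*f(x)$ therefore add up to
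$$c_nJ(e)\sum_{\rm middle}w_iX_i(R)+O\Big(\sum_{\rm middle}w_i\Big(\frac\ell{d_i}+d_i+\frac1M\Big)\Big),$$
and the error is $O(1)$.

Integration by parts in the radial direction gives $|\mathbb Ee^{ivd(x,y_i)}|\lesssim(|v|\ell)^{-1}$. By \eqref{e:sep}, for distinct $R,R'\in\cR'$,
$$\mathbb EX_i(R)=0,\quad\mathbb EX_i(R)^2=\tfrac12+O(M^{-3}),\quad\mathbb EX_i(R)X_i(R')=O(M^{-3}).$$
Consider the Riesz products $Z_R=\prod_{\rm middle}(1+X_i(R))\ge0$. They satisfy
$$\mathbb EZ_R=1,\qquad\mathbb EZ_R^2\le2^{CM},\qquad\mathbb EZ_RZ_{R'}=1+O(M^{-2}).$$
If $c_0$ is small, their average $Z$ over $\cR'$ has variance $O(M^{-2})$.

Let $E_R$ be the event $\sum w_iX_i(R)<\frac14\sum w_i$, with both sums over middle indices. Under the probability measure $Z_R\,d\mathbb P$, the $X_i(R)$ are independent with mean $\frac12+O(M^{-3})$. Chebyshev's inequality gives $\mathbb E(Z_R\mathbf 1_{E_R})\lesssim\omega^{-2}$. Consequently
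$$\mathbb P\Big(\bigcap_RE_R\Big)\le\mathbb P(Z<\tfrac12)+2\max_R\mathbb E(Z_R\mathbf 1_{E_R})\lesssim\omega^{-2}.$$
Outside this event, select the least $R$ for which $E_R$ fails. The middle terms then sum to at least $c\omega$.

The selected radius depends only on the middle variables. Given these and all the $y_i$, the outer terms form a sum with independent signs and variance $O(1)$. This sum is at most $\omega^{1/2}$ in absolute value with probability $1-O(\omega^{-1})$. Finally, with probability $1-O(\omega^{-1/2})$, every inner index has $d(x,y_i)\ge\ell\omega^{-1/(2n)}$. The inner terms are then $O(\omega^{1/2})$. This proves \eqref{e:prob}.
\end{proof}

\section{Proof of Theorems \ref{t:thin} and \ref{t:all}}\label{s:conv}
From now on $k=n-1$, and we identify $\R^k$ with $\R^k\times\{0\}\subset\R^n$. Put
$$\theta_r(x,y)=r^{-1}d(\exp rx,\exp ry),\qquad\cA=\{y\in\R^n:\tfrac14\le|y|\le2\}.$$
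We treat two settings together. In each, $b\ge1$ is a parameter.
\begin{itemize}
\item[(A)] $0<\gamma<1-1/n$, $s(b)=24\log_2b$, and $U\subset[1,2]$ has at most $\exp(b^\gamma)$ elements.
\item[(B)] $\frac{n+1}{2n}<\kappa<\frac34$, $s(b)=b^\kappa$, and $U=[1,2]$.
\end{itemize}
Setting (A), with $\gamma$ slightly increased, will give Theorem \ref{t:thin}. Setting (B), with $\cR=[1,\infty)$, will give Theorem \ref{t:all}. The main estimate is the following. We prove it in Section \ref{s:key}.

\begin{lemma}\label{l:key}
For every large $b$ there is $\tau\in(0,b^{-5}]$ with the following property. Let $\delta=2^{-s(b)}$ and $0<r\le\delta$. If $\mu$ is a complex measure on $\cA$ with $|\mu|(B(y,\delta))\le\delta^n$ for all $y$, then
$$\int_{[0,1]^k}\sup_{u\in U}\Big|\int e^{i2^bu\theta_r(\tau x,y)}d\mu(y)\Big|\,dx\le b^{-5}.$$
\end{lemma}

Let $T^*_{j,l}f$ be the supremum of $|T_{R,l}f|$ over $R\in\cR\cap[2^{j+l},2^{j+l+1})$. For these $R$, and $r=2^{-j}$, the kernel $K_{R,l}$ is supported where $r/4\le|x|\le2r$, and
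\begin{equation}\label{e:size}
|K_{R,l}|\lesssim r^{-n},\qquad|\nabla K_{R,l}|\lesssim2^{j+l}r^{-n}.
\end{equation}

\begin{lemma}\label{l:global}
Let $j\ge s(l)$. Suppose that $|\nu|$ has mean $O(1)$ on every ball of radius $2^{-j-s(l)}$ in $G$. Then
$$T^*_{j,l}\nu\le Cl^{-2}+E,\qquad\text{where }E\ge0,\quad\|E\|_1\lesssim l^{-3}\|\nu\|_1.$$
\end{lemma}

\begin{proof}
By \eqref{e:size} we have $T^*_{j,l}\nu\lesssim1$, so we may assume that $l$ is large. Take $\tau$ from Lemma \ref{l:key} with $b=l$. Fix $g\in G$, and write
$$g_x=g\exp(r\tau x),\qquad R=2^{j+l}u\quad(1\le u<2).$$
Substitute $g\exp(ry)$ for the variable of integration, apply \eqref{e:bessel}, and freeze the amplitude at $x=0$. This gives
$$T_{R,l}\nu(g_x)=\int\cos\big(2^lu\theta_r(\tau x,y)-\tfrac{n\pi}2\big)\beta(u|y|)\,d\mu(y)+O(l^{-5}).$$
Here $\mu$ is supported in $\cA$, is independent of $x$ and $u$, and satisfies $|\mu|(B(y,\delta))\lesssim\delta^n$. We remove the dependence of the amplitude on $u$ by writing
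$$\beta(u|y|)=\beta(|y|)+\int_1^u|y|\beta'(v|y|)\,dv.$$
In setting (A) we also move $u$ in the phase to a maximal $2^{-l}l^{-5}$-separated subset $U$ of the admissible values, at a cost $O(l^{-5})$. Since $2^jl^{-5}\ge1$, we have $\#U\le\cN(2^{l+1}l^5)\le\exp(l^\gamma)$.

In both settings, Lemma \ref{l:key} and its complex conjugate now give
$$\int_{[0,1]^k}T^*_{j,l}\nu(g_x)\,dx\lesssim l^{-5}.$$
Integrate in $g$ and use the invariance of Haar measure. We obtain $\int_BT^*_{j,l}\nu\lesssim l^{-5}r^n$ for every ball $B$ of radius $r$.

Cover $G$ by such balls, with bounded overlap of their triples. If $\int_{3B}|\nu|\le l^{-2}r^n$, then $T^*_{j,l}\nu\lesssim l^{-2}$ on $B$. There are $O(l^2r^{-n}\|\nu\|_1)$ remaining balls. Let $E$ be the restriction of $T^*_{j,l}\nu$ to their union.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:thin} and \ref{t:all}]
Put $\Phi(t)=t\big(1+s(\log_2(2+t))\big)$. We shall prove
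\begin{equation}\label{e:weak}
\big|\{\sup_{R\in\cR}|S_Rf|>C\}\big|\lesssim\int_G\Phi(|f|).
\end{equation}
Convergence follows by applying \eqref{e:weak} to $(f-g)/\varepsilon$, where $g$ is smooth and $\int\Phi(|f-g|/\varepsilon)\le\varepsilon$. By \eqref{e:dec}, it suffices to prove \eqref{e:weak} for $\sum_lT_{R,l}f$. We may assume $\|f\|_1\le1$.

Make a Calder\'on-Zygmund decomposition at height one, using dyadic cubes on $G$ \cite{Ch90}. We obtain disjoint sets $Q$ with
$$|Q|\asymp(\diam Q)^n,\qquad\sum|Q|\le\|f\|_1,\qquad\int_Q|f|\lesssim|Q|,$$
and $|f|\le1$ almost everywhere outside their union. Define $p=p(Q)$ by $2^{-p-1}<\diam Q\le2^{-p}$. Discard the points within distance $4\diam Q$ of some $Q$; they form a set of measure $O(\|f\|_1)$. Put
$$f_l=f\mathbf 1_{\{|f|>2^l\}},\qquad f_{Q,l}=(f_l-\avg_Qf_l)\mathbf 1_Q,\qquad g_l=f-\sum_Qf_{Q,l}.$$
Then $|g_l|\lesssim2^l$ and $\|g_l\|_1\lesssim\|f\|_1$. By Lemma \ref{l:L2},
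$$\Big\|\sum_l\sup_R|T_{R,l}g_l|\Big\|_2\lesssim\sum_l2^{-l/2}\|f\|_1^{1/2},$$
which is acceptable.

It remains to treat the terms $T_{R,l}f_{Q,l}$. For a fixed $R$, the condition $2^{j+l}\le R<2^{j+l+1}$ makes $j$ and $l$ determine each other. Outside the discarded set, only terms with $0\le j<p$ contribute. We divide them into three groups.

\emph{Group 1: $\min(j,p-j)\le s(l)$.} Let $l(j,Q)$ be the least $l\ge1$ satisfying this inequality. Then
$$|f_{Q,l}|\le v_{j,Q}:=\big(|f_{l(j,Q)}|+\avg_Q|f_{l(j,Q)}|\big)\mathbf 1_Q.$$
Uniformly in $R$, this group is bounded by a constant times
$$\sum_Q\sum_{0\le j<p}2^{jn}\mathbf 1_{B(e,2^{1-j})}*v_{j,Q}.$$
If $|f(y)|>2^{l(j,Q)}$, then $\min(j,p-j)\le s(\log_2|f(y)|)$. This allows at most $2+2s(\log_2|f(y)|)$ values of $j$. The displayed sum therefore has integral $O(\int\Phi(|f|))$.

\emph{Group 2: $\min(j,p-j)>s(l)$ and $p\le j+2l$.} Let $\nu_{j,l}$ be the sum of the corresponding $f_{Q,l}$. These cubes are disjoint and have diameter less than $2^{-j-s(l)}$. Hence Lemma \ref{l:global} applies to $\nu_{j,l}$ and yields a function $E_{j,l}$. Uniformly in $R$, this group is bounded by $C\sum_ll^{-2}+\sum_{j,l}E_{j,l}$. Since $\sum_j\|\nu_{j,l}\|_1\lesssim l\|f\|_1$, we have $\sum_{j,l}\|E_{j,l}\|_1\lesssim\|f\|_1$.

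\emph{Group 3: the remaining terms.} Here $p>j+2l$. As $f_{Q,l}$ has mean zero, \eqref{e:size} gives
$$\|T^*_{j,l}f_{Q,l}\|_1\lesssim2^{j+l-p}\int_Q|f|.$$
The sum over $j<p-2l$, $l$ and $Q$ is $O(\|f\|_1)$.

Chebyshev's inequality now gives \eqref{e:weak}.
\end{proof}

\section{Proof of Lemma \ref{l:key}}\label{s:key}
In setting (A), fix $a$ with $\gamma/k<a<1/n$ and let $q=\lfloor b^a\rfloor$. In setting (B), let $q=\lfloor b^{1/(2n)}\rfloor$. In both cases put
$$\tau=2^{-b/(4q)},\qquad N=\#\{\alpha\in\mathbb N_0^k:2\le|\alpha|\le q\}\asymp q^k.$$
Note that $\|\mu\|\lesssim1$.

By the Baker-Campbell-Hausdorff formula, $z^{-2}d(\exp zx,\exp zy)^2$ extends holomorphically in $(x,y,z)$, for bounded $x,y$ and small $z$. At $z=0$ it equals $\sum(x_i-y_i)^2$. Put $\cA'=\{\frac18\le|y|\le3\}$. It follows that $\theta_z(x,y)$ is holomorphic and bounded for $|x|\le c$, for $y$ in a fixed complex neighborhood of $\cA'$, and for $|z|\le r_1$, where $r_1>0$ is a constant.

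Let $P_y$ be the Taylor polynomial of degree $12q$ at $0$ of the function $x\mapsto2^b\theta_r(\tau x,y)$ on $\R^k$. On $[0,1]^k$ we have $|P_y|\lesssim2^b$, and the Taylor remainder is $O(2^b(C\tau)^{12q})=O(2^{-b})$. Thus it suffices to prove
\begin{equation}\label{e:goal}
\int_{[0,1]^k}\sup_{u\in U}|F(x,u)|\,dx\le2b^{-6},\qquad F(x,u)=\int e^{iuP_y(x)}d\mu(y).
\end{equation}
We use two lemmas, proved in Sections \ref{s:anti} and \ref{s:count}. Norms and oscillations of polynomials refer to $[0,1]^k$ unless another cube is indicated.

\begin{lemma}\label{l:anti}
For any choice of signs and any real polynomial $P$ of degree at most $12q$,
$$|\mu|^{\otimes2N}\Big\{(y_1,\dots,y_{2N}):\osc\Big(\sum_{i=1}^{2N}\pm P_{y_i}-P\Big)\le2^{b/3}\Big\}\le\delta^{N/2}.$$
\end{lemma}

In the second lemma, $b$ and $q$ are free parameters.

\begin{lemma}\label{l:count}
Let $b$ be large, $q\ge2$, and $q^2\log_2b\le h\le b$. Let $w,u$ be measurable functions on $[0,1]^k$ with $|w|\le1$ and $1\le u\le2$. Consider the real polynomials $P$ of degree at most $q$ satisfying
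$$\|P\|\le2^b,\qquad\Big|\int_{[0,1]^k}w(x)e^{iu(x)P(x)}dx\Big|\ge2^{-h}.$$
They can be covered by $2^{C(b+q^{k+2}h)}$ sets of diameter at most $2^{10h}$ in the supremum norm, where $C$ depends only on $k$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:key} in setting (A)]
Fix $u$ and expand $|F|^{2N}$. Apply Lemma \ref{l:anti} with $P=0$, and use Lemma \ref{l:poly}(c) for the tuples outside its exceptional set. We get
$$\int|F(x,u)|^{2N}dx\le\delta^{N/2}+C^Nq\,2^{-b/(39q)}\le2\delta^{N/2},$$
because $qN\log b=o(b)$. Since $b^\gamma=o(N)$, it follows that
$$\int\sup_{u\in U}|F|\,dx\le\big(2\,\#U\,\delta^{N/2}\big)^{1/(2N)}\le2\delta^{1/4}=2b^{-6}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key} in setting (B)]
Suppose that \eqref{e:goal} fails. Then $\int|F(x,u(x))|\,dx\ge b^{-6}$ for some measurable $u(x)\in[1,2]$. By H\"older's inequality there is a unimodular function $w$ with
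$$\int w(x)F(x,u(x))^{2N}dx\ge b^{-12N}.$$
Expanding the power, we find that the tuples satisfying
\begin{equation}\label{e:biased}
\Big|\int w(x)\exp\Big(iu(x)\sum_{i=1}^{2N}P_{y_i}(x)\Big)dx\Big|\ge b^{-13N}
\end{equation}
have $|\mu|^{\otimes2N}$-measure at least $b^{-13N}$.

Put $h=C_1N\log_2b$, where $C_1\ge13$ is a large constant. Since $k\ge2$, we have $(12q)^2\log_2(2b)\le h=o(b)$. Apply Lemma \ref{l:count} with $2b$ and $12q$ in place of $b$ and $q$. It covers the sums $\sum P_{y_i}$ satisfying \eqref{e:biased} by $2^{C(b+q^{n+1}h)}$ sets of diameter $2^{o(b)}$. By Lemma \ref{l:anti}, each set accounts for measure at most $\delta^{N/2}$. Hence
$$\tfrac12Nb^\kappa\le h+C(b+q^{n+1}h).$$
But $N\asymp b^{(n-1)/(2n)}$, $q^{n+1}\asymp b^{(n+1)/(2n)}$ and $\kappa>(n+1)/(2n)$. The right side is therefore $o(Nb^\kappa)$, a contradiction.
\end{proof}

\section{Proof of Lemma \ref{l:anti}}\label{s:anti}
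For $x\in\R^k$, expand $\theta_z(x,y)=\sum_\alpha\Gamma_\alpha(y,z)x^\alpha$. Set
$$\Gamma(y)=(\Gamma_\alpha(y,r))_{2\le|\alpha|\le q}\in\R^N.$$
By Cauchy's estimates, $\Gamma$ and its first two derivatives are $O(C^q)$ on a fixed complex neighborhood of $\cA'$.

The coefficient of $x^\alpha$ in $P_y$ is $2^b\tau^{|\alpha|}\Gamma_\alpha(y,r)$, and $2^b\tau^{|\alpha|}\ge2^{3b/4}$ for $|\alpha|\le q$. In view of Lemma \ref{l:poly}(b) and the bound $\delta\le b^{-24}$, it suffices to show that for every $v\in\R^N$,
\begin{equation}\label{e:small}
|\mu|^{\otimes2N}\Big\{\Big|\sum_{i=1}^{2N}\pm\Gamma(y_i)-v\Big|_\infty\le2^{-b/4}\Big\}\le(Cb\delta)^N.
\end{equation}
We begin with a quantitative form of the linear independence of the $\Gamma_\alpha$.

\begin{lemma}\label{l:ind}
If $\xi\in\R^N$ and $|\xi|_\infty=1$, then some first partial derivative of $\xi\cdot\Gamma$ has supremum at least $2^{-L}$ on $\cA$. One may take $L=Cq^2$, and if $r\le2^{-q^2}$ one may take $L=Cq$.
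\end{lemma}

\begin{proof}
For $2\le j\le q$, put
$$p_j(y,z)=\sum_{|\alpha|=j}\xi_\alpha\Gamma_\alpha(y,z),\qquad a_j=\max_{|\alpha|=j}|\xi_\alpha|.$$
At $z=0$ we have
$$\theta_0(x,y)=\sum_i\binom{1/2}i|y|^{1-2i}(|x|^2-2x\cdot y)^i.$$
Thus $H(y)=|y|^{2j-1}p_j(y,0)$ is a homogeneous polynomial of degree $j$. At a complex point $y=(\zeta,y_n)$ with $\sum y_i^2=0$, only the term $i=j$ survives, so that
$$H(y)=(-2)^j\binom{1/2}j\sum_{|\alpha|=j}\frac{j!}{\alpha!}\xi_\alpha\zeta^\alpha.$$
Here $\zeta\in\mathbb C^k$ is arbitrary, and the prefactor has modulus at least $1/2$. Taking $\zeta$ on the unit torus, we see that some coefficient of $H$ is at least $C^{-q}a_j$. By homogeneity and Lemma \ref{l:poly}(b),
\begin{equation}\label{e:euclid}
\max_{\sigma\in S^{n-1}}|p_j(\sigma,0)|\ge C^{-q}a_j.
\end{equation}

Write $p_j(\sigma,z)=\sum_ip_{j,i}(\sigma)z^i$, so that $|p_{j,i}|\le C^qa_jr_1^{-i}$. The identity $\theta_r(tx,ty)=t\theta_{tr}(x,y)$ gives
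$$\xi\cdot\Gamma(t\sigma)=\sum_jt^{1-j}p_j(\sigma,tr),\qquad1\le t\le2.$$
The right side is a Laurent series in $t$, in which the coefficient of $t^{1-j}$ is $\sum_{i\ge0}p_{j+i,i}(\sigma)r^i$.

Let $B=2+C_2^qr$, where $C_2$ is a large constant. Choose $j$ to maximize $a_jB^j$, and choose $\sigma$ by \eqref{e:euclid}. Then $a_j\ge B^{-q}$ and $a_{j+i}\le a_jB^{-i}$. The terms with $i\ge1$ contribute at most $C^qa_j\sum_{i\ge1}(r/(r_1B))^i$. If $C_2$ is large, this is less than half the bound in \eqref{e:euclid}.

Consequently the function $t^q\frac d{dt}\big(\xi\cdot\Gamma(t\sigma)\big)$ has a Taylor coefficient of modulus at least $(CB)^{-q}$. This function is holomorphic and $O(C^q)$ on $|t|\le4$, and its maximum on $|t|=1$ is at least $(CB)^{-q}$. By the two-constants theorem, its maximum on $[1,2]$ is at least $(CB)^{-Cq}$. Finally, $\log B=O(q)$ always, and $\log B=O(1)$ if $r\le2^{-q^2}$.
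\end{proof}

In setting (A) we use $L=Cq^2$. In setting (B) we have $r\le\delta\le2^{-q^2}$, and we use $L=Cq$. In both cases $Ls(b)=o(b)$. By Lemma \ref{l:cartan}, there is $\varepsilon=2^{-o(b)}$, independent of $\xi$, such that the derivative $g$ supplied by Lemma \ref{l:ind} satisfies
\begin{equation}\label{e:sub}
|\{y\in\cA':|g(y)|\le4\varepsilon\}|\le\delta.
\end{equation}

Cover $\cA$ by $O(1)$ small balls $B$ of fixed radius with $2B\subset\cA'$. On each, Taylor expansion gives a real polynomial map $\Gamma_B$ of degree $O(b)$ with $\|\Gamma-\Gamma_B\|_{C^2(2B)}\le2^{-2b}$. Also, the hypothesis on $\mu$ and Fubini's theorem give
\begin{equation}\label{e:smear}
|\mu|^{\otimes m}(X)\le C^m\big|\{z:\operatorname{dist}(z,X)\le\delta\sqrt m\}\big|,\qquad X\subset\cA^m.
\end{equation}

\begin{proof}[Proof of \eqref{e:small}]
\emph{Step 1.} For each $\xi$ with $|\xi|_\infty=1$, we claim that
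\begin{equation}\label{e:one}
|\mu|\{y:|\nabla(\xi\cdot\Gamma)(y)|_\infty\le\varepsilon\}\lesssim b\delta.
\end{equation}
Fix a ball $B$ of the cover, and let $\tilde g$ be the derivative of $\xi\cdot\Gamma_B$ corresponding to $g$. Choose $\varepsilon'\in(2\varepsilon,3\varepsilon)$ so that $(\varepsilon')^2$ is a regular value of $\tilde g^2$. A point within $\delta$ of $B\cap\{|g|\le\varepsilon\}$ either lies in the set in \eqref{e:sub}, or is within $\delta$ of the hypersurface $\tilde g^2=(\varepsilon')^2$. Lemma \ref{l:tube} and \eqref{e:smear} now give \eqref{e:one}.

\emph{Step 2.} Call $\mathbf y=(y_1,\dots,y_{2N})$ degenerate if the polytope
$$\{\xi:|\xi|_\infty\le1,\ |\nabla(\xi\cdot\Gamma)(y_i)|_\infty\le\varepsilon\text{ for all }i\}$$
contains a point with $|\xi|_\infty=1$. By convexity it then has a vertex with this property. That vertex is the unique solution of $N$ of the $(2+4n)N$ equations of the bounding hyperplanes.

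There are at most $C^N$ choices for these $N$ equations, and each choice involves at most $N$ of the points $y_i$. Once those points are fixed, $\xi$ is determined. The other points, at least $N$ in number, must lie in the set in \eqref{e:one}. By Fubini's theorem, the degenerate tuples have measure at most $(Cb\delta)^N$.

\emph{Step 3.} Fix balls $B_1,\dots,B_{2N}$ of the cover; there are at most $C^N$ choices. Put $\mathbf F(\mathbf y)=\sum\pm\Gamma_{B_i}(y_i)$. By Sard's theorem, $\mathbf F$ has a regular value $v'$ with $|v-v'|\le2^{-b}$. Let $V=\{\mathbf F=v'\}$.

Suppose that $\mathbf y\in\prod B_i$ is nondegenerate and belongs to the set in \eqref{e:small}. Then $|\mathbf F(\mathbf y)-v'|\le2^{-b/4+o(b)}$. The least singular value of $d\mathbf F(\mathbf y)$ is at least $\varepsilon/(2\sqrt N)=2^{-o(b)}$, and the second derivatives of $\mathbf F$ on $\prod2B_i$ are at most $2^{o(b)}$. Apply the inverse function theorem on the $N$-plane through $\mathbf y$ orthogonal to $\ker d\mathbf F(\mathbf y)$. It gives a point of $V$ at distance at most $2^{-b/4+o(b)}\le\delta$ from $\mathbf y$.

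By \eqref{e:smear}, the measure of these tuples is at most $C^N$ times the volume of the $C\delta\sqrt N$-neighborhood of $V$ inside a ball of radius $C\sqrt N$ in $\R^{2nN}$. That ball has volume at most $C^N$. Lemma \ref{l:tube} bounds the result by $(Cb\delta)^N$.
\end{proof}

\section{Proof of Lemma \ref{l:count}}\label{s:count}
We attach to each polynomial a chain of shrinking cubes on which it correlates with $w$. We then reconstruct the polynomial by moving up the chain. At most steps, the correlation leaves few possibilities.

Put
$$\Delta=\lceil h/q\rceil,\qquad I=\lceil2b/\Delta\rceil,\qquad K=20q.$$
Then $h\le q\Delta\le2h$ and $2b\le I\Delta\le3b$. A cube of generation $i$ is a dyadic subcube of $Q_0=[0,1]^k$ of side $2^{-i\Delta}$. For $0\le i\le I+K$, set
$$\varepsilon_i=2^{-h-1}\Big(1-\frac i{I+K}\Big).$$
This sequence decreases, and
\begin{equation}\label{e:eps}
\varepsilon_i-\varepsilon_{i+K}\ge\frac{2^{-h-1}}{I+1}\ge2^{-4h}\qquad(0\le i\le I).
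\end{equation}

\emph{Step 1: localizing $u$.} Partition $[1,2]$ into $\lceil2^{20h}\rceil$ intervals $Y$ of equal length, and let $w_Y=w\mathbf 1_{\{u\in Y\}}$. For a cube $Q$ of generation $i$, define
$$\sigma_{P,Y}(Q)=|\avg_Qw_Ye^{iuP}|-\varepsilon_i\avg_Q|w_Y|.$$
For each polynomial $P$ under consideration, $\sum_Y\sigma_{P,Y}(Q_0)\ge2^{-h-1}$. So we can choose $Y$ with $\sigma_{P,Y}(Q_0)\ge2^{-22h}$. Write $\sigma_P$ for this $\sigma_{P,Y}$. We have $\sigma_P\le1$, and $\sigma_P(Q)$ is at most the average of $\sigma_P$ over the children of $Q$.

\emph{Step 2: choosing a chain.} Suppose that $Q_i$ has been chosen and $i<I$. If
\begin{equation}\label{e:regular}
\sigma_P(Q')\le2^\Delta\sigma_P(Q_i)\quad\text{for all }Q'\subset Q_i\text{ of generation }i+K,
\end{equation}
call $i$ \emph{free}, and pass to a child $Q_{i+1}$ with $\sigma_P(Q_{i+1})\ge\sigma_P(Q_i)$. Otherwise jump to a cube $Q_{i+K}$ violating \eqref{e:regular}. In that case include its ancestors in the chain, and call the generations $i,\dots,i+K-1$ \emph{blocked}.

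This produces cubes $Q_0\supset\dots\supset Q_I$, with $\sigma_P(Q_i)\ge2^{-22h}$ at every free generation. Each jump multiplies $\sigma_P$ by more than $2^\Delta$. Hence there are at most $22q$ jumps, and at most $440q^2$ blocked generations.

Let $x_*$ be the center of $Q_I$. Sort the polynomials into classes according to $Y$, the chain, the set of free generations, and the integer part of $P(x_*)$. There are at most $2^{Cb}$ classes. By Lemma \ref{l:poly}(a), $\osc_{Q_I}P\lesssim q^22^{-b}$. So each class has diameter at most $3$ in the norm $\|\cdot\|_{Q_I}$.

\emph{Step 3: moving up one generation.} Let $\mathcal C$ be a nonempty subset of one class, with diameter at most $2^{10h}$ on $Q_{i+1}$. By Lemma \ref{l:poly}(a), its diameter on $Q=Q_i$ is at most $2^{10h+q(\Delta+2)}\le2^{14h}$. We split $\mathcal C$ into sets of diameter at most $2^{10h}$ on $Q$.

If $i$ is blocked, then $2^{Cq^kh}$ sets suffice, by volume counting in a normed space of dimension at most $(q+1)^k$.

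If $i$ is free, we claim that $2^{2\Delta+3}$ sets suffice. Choose $P_0\in\mathcal C$ with $\sigma_{P_0}(Q)\le2\inf_{P\in\mathcal C}\sigma_P(Q)$, and fix $u_0\in Y$. Let $g$ be the function on $Q$ which equals $\avg_{Q'}w_Ye^{iuP_0}$ on each subcube $Q'$ of generation $i+K$.

For $P\in\mathcal C$, put $V=P-P_0$. On $Q\cap\{u\in Y\}$ we have $|(u-u_0)V|\le2^{-6h}$. Since $K\Delta\ge20h$, we also have $\osc_{Q'}V\lesssim q^22^{-6h}$. Therefore
\begin{equation}\label{e:freeze}
\big|\avg_Qw_Ye^{iuP}-\avg_Qge^{iu_0V}\big|\le2^{-4h}\avg_Q|w_Y|.
\end{equation}
By \eqref{e:regular} for $P_0$, we can write $g=g_1+g_2$ with
$$|g_1|\le2^\Delta\sigma_{P_0}(Q),\qquad\avg_Q|g_2|\le\varepsilon_{i+K}\avg_Q|w_Y|.$$
Combining this with \eqref{e:eps} and \eqref{e:freeze} gives
$$|\avg_Qg_1e^{iu_0V}|\ge\sigma_P(Q)\ge\tfrac12\sigma_{P_0}(Q).$$

Thus, in $L^2(Q)$ with normalized measure, all the unit vectors $e^{iu_0(P-P_0)}$, $P\in\mathcal C$, have inner product at least $2^{-\Delta-1}$ in modulus with one fixed vector of norm at most one. Suppose that $m$ of them have pairwise inner products at most $2^{-2\Delta-3}$ in modulus. The Cauchy-Schwarz inequality gives
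$$m^22^{-2\Delta-2}\le m+m^22^{-2\Delta-3},$$
so $m\le2^{2\Delta+3}$. Take a maximal such family. For every $P\in\mathcal C$ it contains a $P'$ with $|\avg_Qe^{iu_0(P-P')}|>2^{-2\Delta-3}$. Since $\Delta\ge q\log_2b$, Lemma \ref{l:poly}(c) yields
$$\osc_Q(P-P')\le(Cq2^{2\Delta+3})^{q+1}\le2^{3\Delta(q+1)}\le2^{9h}.$$
Also $|P(x_*)-P'(x_*)|\le1$. Hence the polynomials assigned to one $P'$ form a set of diameter at most $2^{10h}$ on $Q$. This proves the claim.

\emph{Step 4: counting.} Apply Step 3 for $i=I-1,\dots,0$ in every class. The number of sets obtained is at most
$$2^{Cb}\cdot2^{(2\Delta+3)I}\cdot\big(2^{Cq^kh}\big)^{440q^2}\le2^{C(b+q^{k+2}h)}.$$
This proves Lemma \ref{l:count}, and with it Theorems \ref{t:thin} and \ref{t:all}.\qed

\section{Remarks on the remaining gap}\label{s:rem}
We expect that $S_Rf\to f$ almost everywhere for every $f\in L\log\log L$, with no restriction on the radii. By Theorem \ref{t:div}, no larger Orlicz class can have this property. We have proved the statement only for the sets of radii in Theorem \ref{t:thin}. The argument of Section \ref{s:conv} would give it in full if Lemma \ref{l:key} held with $U=[1,2]$ and $s(b)=C\log_2b$. Our exponent $\frac12+\frac1{2n}$ comes from the blocked generations in Lemma \ref{l:count}, and we do not claim that it is optimal.

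For $\cR=\{2^j:j\ge0\}$ we have $\cN(t)\asymp\log t$. In this case Theorem \ref{t:div} gives everywhere divergence in every Orlicz class not contained in $L\log\log\log L$, while Theorem \ref{t:thin} gives almost everywhere convergence in $L\log\log L$. We have not determined the exact class for this sequence.

\end{document}
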